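\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MNP}{\textup{MAX NP}}
\newcommand{\MSNP}{\textup{MAX SNP}}
\newcommand{\MINF}{\textup{MIN F}^+\Pi_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\opt}{opt}

\title{Polynomial Kernelizations for $\MINF$ and $\MNP$\\
from One Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kratsch (STACS 2009) proved that every problem in $\MINF$ or
$\MNP$ has a polynomial kernelization when parameterized by the solution
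value. We give a short self-contained proof with the same exponents in the
size bounds. One greedy rule, taken from hitting set kernelization, computes
the kernel for both classes. For $\MINF$ it is applied to the negation of the
defining formula, and for $\MNP$ to the defining formula with one extra
literal. This literal replaces the approximation argument on which the known
proof for $\MNP$ rests.
\end{abstract}

\section{Introduction}

Problems in the syntactic classes $\MINF$ and $\MNP$ have constant-factor
approximations, and by a theorem of Kratsch~\cite{Kratsch} they also have
polynomial kernels. His proof develops a separate reduction for each class,
and the one for $\MNP$ begins with the estimate behind the approximation
algorithm. Are two reductions needed? Does approximability have to enter at
all?

\vskip5pt
\noindent\textbf{Our work:} The answer to both questions is no. We derive both
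kernelizations from one lemma, which finds a small subset of the universe
that retains a witness for a given formula under every small partial
assignment that admits one. The lemma is proved by a greedy selection and a
union bound, and no outside result is used. Table~\ref{table} shows its two
applications. In both cases the kernel is an induced substructure, the
parameter is unchanged, and the size bound is that of~\cite{Kratsch}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Lemma applied to & Elements & Size\\
\hline
$\MINF$ & $\neg\psi(\x,S)$ & $O(k^s)$ & $O(k^{sm})$\\
$\MNP$ & $\psi(\x,\y,\S)\wedge\neg U(\x)$ & $O(k^{s+1})$ & $O(k^{(s+1)m})$\\
\hline
\end{tabular}
\caption{\label{table}The two kernels. The defining formula $\psi$ has at most
$s$ solution literals per clause or disjunct, $m$ is the largest input arity,
and $U$ is a new relation symbol.}
\end{table}

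The main simplification comes from the symbol $U$, read as ``already
counted''. A yes-instance of a $\MNP$ problem is certified by $k$ witnesses
that do not contradict one another and that belong to distinct tuples $\x$.
The literal $\neg U(\x)$ makes the second requirement a special case of the
first. One selection therefore reduces the tuples $\x$ and their witnesses
$\y$ together.

\vskip5pt
\noindent\textbf{Related work:} For $\MINF$, Kratsch translates the instance
into a hypergraph, deletes edges using the Sunflower Lemma~\cite{ErdosRado},
and translates back with a sandwich lemma. For $\MNP$, he first uses the
averaging argument of Papadimitriou and Yannakakis~\cite{PY} to settle the
instances with at least $2^sk$ satisfiable tuples $\x$. In the remaining case
he runs a sunflower reduction on a separate family of disjuncts for each $\x$,
proves a second sandwich lemma, and combines the families. We keep three of
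his ideas: returning an induced substructure, preserving satisfiability under
small partial assignments, and exchanging witnesses one at a time.

The greedy rule and its counting argument are due to Fafianie and
Kratsch~\cite{FK}, who use them for $d$-\textsc{Hitting Set} and
$d$-\textsc{Set Packing}. They build on the flowers of H{\aa}stad, Jukna, and
Pudl\'ak~\cite{HJP} and on a kernel of van Bevern~\cite{vanBevern}. They also
point out that the exchange argument for set packing (see~\cite{DellMarx}) is
implicit in~\cite{Kratsch}. The selected sets form a representative family, a
notion going back to Monien~\cite{Monien}.

The simplest proof that we can assemble from this literature is Kratsch's,
with the count of~\cite{FK} in place of the Sunflower Lemma. That
substitution still leaves two reductions, the averaging argument with its case
distinction, and the separate families for the individual tuples. Our
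contribution is to remove these.

\vskip5pt
\noindent\textbf{$\MINF$ and $\MNP$:} The first class was defined by Kolaitis
and Thakur~\cite{KT} and includes \textsc{Vertex Cover} and
$d$-\textsc{Hitting Set}. The second, which includes \textsc{Max Sat}, was
defined together with its subclass $\MSNP$ in~\cite{PY}. Fixed-parameter
tractability of $\MINF$ and $\MSNP$ is due to Cai and Chen~\cite{CaiChen}.

\vskip5pt
Section~\ref{sec:prelim} gives the definitions and proves the lemma.
Sections~\ref{sec:min} and~\ref{sec:max} apply it to the two classes, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Logic and complexity classes:} The inputs of a problem are
the finite structures $\A=(A,R_1,\dots,R_t)$ with fixed arities, the largest
of which is $m\geq1$. We encode $\A$ by writing $|A|$ in unary and each
relation as a bit table, which takes $O(|A|^m)$ bits. Formulas use the
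\emph{input symbols} $R_i$ and further \emph{solution symbols}
$\S=(S_1,\dots,S_u)$, and we speak accordingly of input and solution literals.
An \emph{assignment} interprets the solution symbols as relations over $A$.
Formulas are evaluated in $\A$ unless stated otherwise.

\begin{defi}[$\MINF$, $\MNP$]\label{def:classes}
Let $\Q$ be an optimization problem on such structures.

\noindent(a) $\Q$ belongs to $\MINF$ if
\[
\opt_\Q(\A)=\min\{|S| : S\subseteq A^{c_S},\
\psi(\x,S)\text{ holds for all }\x\in A^{c_x}\}
\]
for a fixed quantifier-free formula $\psi$ in conjunctive normal form whose
only solution symbol $S$ is never negated. We call the relations $S$ in this
minimum \emph{feasible} for $\A$, and set $\min\emptyset=\infty$.

\noindent(b) $\Q$ belongs to $\MNP$ if
\[
\opt_\Q(\A)=\max_\S\,
|\{\x\in A^{c_x} : \psi(\x,\y,\S)\text{ holds for some }\y\in A^{c_y}\}|
\]
for a fixed quantifier-free formula $\psi$ in disjunctive normal form (DNF).
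The case $c_y=0$ defines $\MSNP$.
\end{defi}

For $B\subseteq A$, the \emph{induced substructure} $\A[B]$ has universe $B$
and the relations $R_i$ restricted to $B$.

\begin{remark}\label{rem:local}
At a tuple over $B$, a quantifier-free formula reads only atoms over $B$. Its
truth value is thus unchanged when both $\A$ and the assignment are restricted
to $B$.
\end{remark}

\vskip4pt
\noindent\textbf{Parameterized complexity:} The \emph{standard
parameterization} of $\Q$ has instances $(\A,k)$ with parameter $k\in\N$. It
asks whether $\opt_\Q(\A)\leq k$ for a minimization problem, and whether
$\opt_\Q(\A)\geq k$ for a maximization problem. A \emph{polynomial
kernelization} maps each instance, in polynomial time, to an instance of the
same problem that has the same answer and size polynomial in $k$.

\vskip4pt
\noindent\textbf{Partial assignments and witnesses:} A \emph{ground literal}
is $S_j(\mathbf a)$ or $\neg S_j(\mathbf a)$, where $\mathbf a$ is a tuple over
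$A$ of the right length. We write $\bar\ell$ for the complement of a literal
$\ell$. A set of ground literals is \emph{consistent} if it has no
complementary pair, or equivalently, if some assignment satisfies all of its
members. Given a formula $\varphi$ and a set $L$ of ground literals, a tuple
$\z$ is a \emph{witness under $L$} if some assignment $\S$ satisfies both $L$
and $\varphi(\z,\S)$.

\begin{lem}[Witness Lemma]\label{lem:witness}
Fix a quantifier-free DNF formula $\varphi(\z,\S)$ with $c$ variables and at
most $d$ solution literals per disjunct. Given $\A$ and $q\in\N$, one can
compute in polynomial time a set $B\subseteq A$ with $|B|\leq c(q+1)^d$ such
that, for every set $L$ of at most $q$ ground literals, if $A^c$ contains a
witness under $L$, then so does $B^c$.
\end{lem}

\begin{proof}
Substitute a tuple $\z\in A^c$ into a disjunct of $\varphi$. If all its input
literals become true and its solution literals form a consistent set $T$, call
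$T$ a \emph{term of $\z$}. Thus $|T|\leq d$, and $\z$ is a witness under $L$
exactly when $T\cup L$ is consistent for some term $T$ of $\z$.

Start with $\G=\emptyset$ and go through all $O(|A|^c)$ terms, adding a term
to $\G$ whenever this preserves the following condition:
\begin{equation}\tag{$*$}
\text{every set $C$ of ground literals is contained in at most
$(q+1)^{d-|C|}$ members of $\G$.}
\end{equation}
Only the at most $2^d$ subsets of the new term need checking, so this takes
polynomial time. Taking $C=\emptyset$ gives $|\G|\leq(q+1)^d$. For each member
of $\G$ pick one tuple of which it is a term, and let $B$ consist of the
entries of these tuples.

Let $|L|\leq q$, and let $T$ be a term with $T\cup L$ consistent. It suffices
to find $T'\in\G$ with $T'\cup L$ consistent, so assume that $T\notin\G$. As
$T$ was rejected, some $C\subseteq T$ is contained in exactly
$N=(q+1)^{d-|C|}$ members of $\G$. For each $\ell\in L$ we have
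$\bar\ell\notin C$, because $T\cup L$ is consistent. By $(*)$ for
$C\cup\{\bar\ell\}$, at most $N/(q+1)$ of these $N$ members contain
$\bar\ell$. Since $qN/(q+1)<N$, one of them, $T'$, contains the complement of
no literal in $L$. Both $T'$ and $L$ are consistent, and hence so is
$T'\cup L$.
\end{proof}

The conclusion persists when $B$ is enlarged, so a reader who excludes empty
structures may add one arbitrary element to $B$.

\section{Polynomial kernelization for $\MINF$}\label{sec:min}

Let $\Q\in\MINF$ be defined by $\psi(\x,S)$ as in
Definition~\ref{def:classes}(a), with at most $s$ occurrences of $S$ per
clause. Here the witnesses to be kept are the violated constraints.

\begin{thm}\label{thm:min}
The standard parameterization of every $\Q\in\MINF$ has a polynomial
kernelization. It maps $(\A,k)$ to $(\A[B],k)$ with $|B|\leq c_x(k+1)^s$, so
that $\A[B]$ has size $O(k^{sm})$.
\end{thm}

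\begin{proof}
By De Morgan's laws, $\neg\psi$ is a DNF formula with at most $s$ solution
literals per disjunct. Obtain $B$ from Lemma~\ref{lem:witness} with
$\varphi=\neg\psi$, $d=s$, and $q=k$. A feasible relation for $\A$ restricts
to one for $\A[B]$ by Remark~\ref{rem:local}, so
$\opt_\Q(\A[B])\leq\opt_\Q(\A)$.

Conversely, let $S\subseteq B^{c_S}$ be feasible for $\A[B]$ with $|S|\leq k$,
and suppose that $\psi(\x,S)$ fails for some $\x\in A^{c_x}$. Then $\x$ is a
witness under $L=\{S(\mathbf a):\mathbf a\in S\}$. The lemma gives
$\x'\in B^{c_x}$ and a relation $S'\supseteq S$ for which $\psi(\x',S')$
fails. Since the solution symbol is never negated in $\psi$, also
$\psi(\x',S)$ fails, contradicting feasibility for $\A[B]$. Hence $S$ is
feasible for $\A$, and $\opt_\Q(\A)\leq k$.
\end{proof}

\section{Polynomial kernelization for $\MNP$}\label{sec:max}

Let $\Q\in\MNP$ be defined by $\psi(\x,\y,\S)$ as in
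Definition~\ref{def:classes}(b), with at most $s$ solution literals per
disjunct. Let $U$ be a new solution symbol of arity $c_x$. It serves only to
select $B$ and is not part of the output.

\begin{thm}\label{thm:max}
The standard parameterization of every $\Q\in\MNP$ has a polynomial
kernelization. It maps $(\A,k)$ to $(\A[B],k)$ with
$|B|\leq(c_x+c_y)((s+1)k+1)^{s+1}$, so that $\A[B]$ has size $O(k^{(s+1)m})$.
\end{thm}

\begin{proof}
Append $\neg U(\x)$ to every disjunct of $\psi$ to get a DNF formula $\varphi$
equivalent to $\psi(\x,\y,\S)\wedge\neg U(\x)$. Obtain $B$ from
Lemma~\ref{lem:witness} with $\z=(\x,\y)$, $d=s+1$, and $q=(s+1)k$. By
Remark~\ref{rem:local}, a tuple counted by an assignment in $\A[B]$ is counted
by the same assignment in $\A$, so $\opt_\Q(\A[B])\leq\opt_\Q(\A)$.

Conversely, let $\opt_\Q(\A)\geq k$. Then there are an assignment $\S$ and
pairs $(\x_1,\y_1),\dots,(\x_k,\y_k)$ with distinct $\x_i$ such that every
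$\psi(\x_i,\y_i,\S)$ holds. Choose $\S$ and the pairs so that as many pairs as
possible lie over $B$. If all do, then $\opt_\Q(\A[B])\geq k$ by
Remark~\ref{rem:local}, and we are done.

Suppose instead that $(\x_k,\y_k)$, say, does not lie over $B$. For each
$i<k$, put into $L$ the literal $U(\x_i)$ and the solution literals of one
true disjunct of $\psi(\x_i,\y_i,\S)$. Then $|L|\leq q$. Extending $\S$ by
$U=\{\x_1,\dots,\x_{k-1}\}$ shows that $(\x_k,\y_k)$ is a witness under $L$.
The lemma thus gives a pair $(\x',\y')$ over $B$ and an assignment $(\S',U')$
that satisfies
\[
L,\qquad\psi(\x',\y',\S'),\qquad\text{and}\qquad\x'\notin U'.
\]
Because it satisfies $L$, we have $\psi(\x_i,\y_i,\S')$ and $\x_i\in U'$ for
all $i<k$. In particular, $\x'$ differs from $\x_1,\dots,\x_{k-1}$. Replacing
$\S$ by $\S'$ and $(\x_k,\y_k)$ by $(\x',\y')$ therefore gives a valid choice
with one more pair over $B$, a contradiction.
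\end{proof}

\begin{remark}
Kratsch notes that $O(k)$ elements suffice for the subclass $\MSNP$. This
refinement comes from the averaging argument alone, which we recall for
completeness. Keep $2^sk$ tuples $\x$ that have a term for $\psi$, or all of
them if there are fewer, and let $B$ consist of their entries. If all are
kept, $\A$ and $\A[B]$ have the same optimum. Otherwise a uniformly random
assignment over $B$ satisfies $\psi$ at each of the $2^sk$ kept tuples with
probability at least $2^{-s}$, so both optima are at least $k$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both kernelization theorems follow from the fact that polynomially many
witnesses serve all partial assignments of size $O(k)$. For $\MINF$ the partial
assignment describes a candidate solution, and for $\MNP$ it describes the
other $k-1$ witnesses. Approximability is not used in either proof. Sheng and
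Xiao~\cite{ShengXiao} recently gave kernels for $d$-\textsc{Hitting Set} whose
number of elements has an exponent independent of $d$, by re-encoding the
instance and letting the parameter grow. It would be interesting to know
whether such bounds hold throughout the two classes once the kernel need not
be a substructure.

\end{document}
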